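\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\Hil}{\mathfrak H}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\Tensor}{\mathbin{\hat\otimes}}

\title{Amenability for $W^*$-algebras: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a $W^*$-algebra is amenable as a Banach algebra if and only if it is subhomogeneous. We show that every other $W^*$-algebra has a state $\varphi$ and unitaries $u,v$ such that
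$|\varphi(\Delta m)|\le\|u\cdot m-m\cdot u\|+\|v\cdot m-m\cdot v\|$
for all $m$ in its projective tensor square, where $\Delta$ is multiplication. Beyond the decomposition into types, the tools are the GNS construction, Bessel's inequality, and the polar decomposition of one bounded operator. Nuclearity, Tomita--Takesaki theory, conditional expectations, and property $(T)$ are not used. As a by-product, approximately amenable $W^*$-algebras are amenable.
\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification}: 46L10 (primary), 43A07, 46H25.}

\section{Introduction}

In the memoir that founded the theory of amenable Banach algebras (\cite{Joh1}), B.\ E.\ Johnson asked whether the algebra of all bounded operators on Hilbert space is amenable. It is not, and the amenable $W^*$-algebras have turned out to form a very small class:

\begin{definition}\label{subhom}
A $W^*$-algebra $\A$ is \emph{subhomogeneous} if
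\[
  \A\cong\bigoplus_{j=1}^k\M_{n_j}\otimes{\cal C}(\Omega_j)
\]
for some $n_1,\dots,n_k\in\N$ and some compact hyperstonean spaces $\Omega_1,\dots,\Omega_k$.
\end{definition}

That a $W^*$-algebra is amenable precisely when it is subhomogeneous is the concluding theorem of V.\ Runde's paper \cite[Theorem 6.1]{Run1}, and it is the subject of the present note. The difficulty lies in proving non-amenability, already for $\M_\infty:=\ell^\infty\text{-}\bigoplus_{n=1}^\infty\M_n$. The established approaches are the following:
\begin{itemize}
\item Amenable $C^*$-algebras are nuclear (\cite{Con}, \cite{BP}), and nuclear $W^*$-algebras are subhomogeneous (\cite{Was}).
\item Runde's proof replaces nuclearity by a property defined through quasi-expectations. It moves this property from $\A$ to $\M_\infty$, then to a type $\mathrm{II}_1$ quotient, and then to a copy of $VN(\F_2)$ in that quotient. It needs Tomita--Takesaki theory, which Runde himself regards as unsatisfactory.
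\item N.\ Ozawa (\cite{Oza}; see also \cite[Section 3.4]{Run2}) treats ${\cal B}(\ell^2)$ and $\M_\infty$ directly, and Y.\ Zhang (\cite{Zha}) extends his method to algebras of type I. This is the simplest complete argument for $\M_\infty$ that we know of. It rests on Kazhdan's property $(T)$ for $SL(3,\mathbb Z)$ and on the uniform continuity of the non-commutative Mazur map, which is derived from the inequalities of Kosaki and Powers--St{\o}rmer.
\end{itemize}
(The preprint \cite{DN} is discussed at the end of the paper.)

Our aim is a proof that needs none of this. It has two steps. In Section \ref{free}, we use a suitable state to turn an almost central tensor into an almost invariant $\ell^1$-function on the free group $\F_2$, and we observe that such a function has small sum. In Section \ref{main}, we write down such a state on an arbitrary $W^*$-algebra that is not subhomogeneous. All types are handled by the same state formula, and there is no need to pass to a subalgebra or a quotient.

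Several of the ideas are borrowed. The use of finite quotients of $\F_2$ and of a limit of normalized traces is due to S.\ Wassermann (\cite{Was}). The passage from amenability of a $C^*$-algebra to amenability of a group goes back to J.\ W.\ Bunce's theorem on reduced group $C^*$-algebras (\cite{Bun}), which was extended to unbounded diagonals in \cite[Corollary 7.3]{CGZ}. Ozawa already works with one finite tensor at a time and without a bound on its norm. Taking the polar part of a coefficient operator is a standard device for square-integrable representations. Our contribution is to combine these ideas in Proposition \ref{key}, which applies to a non-tracial state on the ambient algebra and so makes expectations unnecessary.

\section{Preliminaries on diagonals and types}

For a Banach algebra $\A$, the projective tensor product $\A\Tensor\A$ carries the module actions $c\cdot(a\otimes b)=ca\otimes b$ and $(a\otimes b)\cdot c=a\otimes bc$, and $\Delta\colon\A\Tensor\A\to\A$ is the contraction with $\Delta(a\otimes b)=ab$. If $\A$ has an identity $1$, an \emph{approximate diagonal} is a net $(m_\alpha)_\alpha$ in $\A\Tensor\A$ with
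\[
  \Delta m_\alpha\to1\qquad\text{and}\qquad
  a\cdot m_\alpha-m_\alpha\cdot a\to0\quad(a\in\A)
\]
in norm. We do not include boundedness in this definition. By Johnson's theorem (\cite{Joh2}), $\A$ is amenable if and only if it has a bounded approximate diagonal.

We regard $W^*$-algebras as von Neumann algebras, with no separability assumptions, and we use three textbook facts about them:
\begin{itemize}
\item[(T1)] A von Neumann algebra is the $\ell^\infty$-direct sum of an algebra $\A_c$ without non-zero abelian projections and of algebras $\A_\kappa$ of type $\mathrm I_\kappa$, one for each cardinal $\kappa\ge1$; summands may be zero. Type $\mathrm I_\kappa$ means that the identity is a sum of $\kappa$ orthogonal, equivalent, abelian projections (\cite[Theorem 6.5.2]{KR}).
\item[(T2)] For each $k\in\N$, every projection in $\A_c$ is a sum of $k$ orthogonal, equivalent projections (\cite[Lemma 6.5.6]{KR}).
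\item[(T3)] A non-zero algebra of type $\mathrm I_n$ with $n\in\N$ is isomorphic to $\M_n\otimes{\cal C}(\Omega)$, where $\Omega$ is the spectrum of its center and is hyperstonean (\cite[Theorem 6.6.5]{KR}, \cite[Theorem III.1.18]{Tak}).
\end{itemize}

We write $\F_2$ for the free group with generators $s,t$ and identity $e$. For a scalar- or vector-valued function $f$ on $\F_2$, we set $(\lambda(h)f)(g):=f(h^{-1}g)$. Inner products are linear in the first variable.

\section{The r\^ole of the free group}\label{free}

We begin with a form of the classical paradoxical decomposition of $\F_2$:

\begin{lemma}\label{paradox}
Every $f\in\ell^1(\F_2)$ satisfies
\[
  \Bigl|\sum_{g\in\F_2}f(g)\Bigr|\le\|\lambda(s)f-f\|_1+\|\lambda(t)f-f\|_1.
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of reduced words that start with $t$ or $t^{-1}$. The sets $s^nW$ with $n\ge0$ are pairwise disjoint, so their union $E$ satisfies $sE=E\setminus W$. Hence
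\[
  \Bigl|\sum_{g\in W}f(g)\Bigr|=\Bigl|\sum_{g\in E}\bigl(f(g)-f(sg)\bigr)\Bigr|\le\|\lambda(s)f-f\|_1.
\]
The sets $t^n(\F_2\setminus W)$ are also pairwise disjoint, so in the same way the sum over $\F_2\setminus W$ has modulus at most $\|\lambda(t)f-f\|_1$.
\end{proof}

\begin{definition}\label{pair}
Let $\A$ be a unital $C^*$-algebra. A \emph{regular pair} for $\A$ consists of a homomorphism $g\mapsto u_g$ from $\F_2$ to the unitary group of $\A$ and a state $\varphi$ of $\A$ such that
\begin{itemize}
\item[(a)] $\varphi(u_g^*au_g)=\varphi(a)$ for all $a\in\A$ and $g\in\F_2$;
\item[(b)] $\varphi(u_g)=0$ for all $g\ne e$.
\end{itemize}
\end{definition}

\begin{proposition}\label{key}
Let $(u,\varphi)$ be a regular pair for a unital $C^*$-algebra $\A$. Then
\begin{equation}\label{ineq}
  |\varphi(\Delta m)|\le\|u_s\cdot m-m\cdot u_s\|+\|u_t\cdot m-m\cdot u_t\|
  \qquad(m\in\A\Tensor\A).
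\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous in $m$, so we may suppose that $m=\sum_{j=1}^ra_j\otimes b_j$.

Let $\A$ act on the GNS space $\Hil$ of $\varphi$, with cyclic unit vector $\xi$. By (a), the formula $\rho(g)a\xi:=au_g^*\xi$ defines a unitary representation $\rho$ of $\F_2$ on $\Hil$, and it commutes with the action of $\A$. By (b), the vectors $\rho(g)\xi$ are orthonormal. Bessel's inequality therefore shows that
\[
  T\colon\Hil\to\ell^2(\F_2,\C^r),\qquad
  (T\eta)(g):=\bigl(\langle b_j^*\eta,\rho(g)\xi\rangle\bigr)_{j=1}^r,
\]
is a bounded operator. It satisfies $T\rho(h)=\lambda(h)T$ for $h\in\F_2$. Let $T=V|T|$ be its polar decomposition. Then
\begin{equation}\label{V}
  V\rho(h)=\lambda(h)V\quad(h\in\F_2)\qquad\text{and}\qquad
  V^*Vb_j\xi=b_j\xi\quad(j=1,\dots,r).
\end{equation}
The first identity follows from $T=\lambda(h)^*T\rho(h)$ and the uniqueness of the polar decomposition. The second holds because $V^*V$ is the projection onto $(\ker T)^\perp$, and $(T\eta)(e)=0$ says that $\eta$ is orthogonal to each $b_j\xi$.

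By the Cauchy--Schwarz inequality and $\|V\|\le1$, the formula
\[
  \Theta(a\otimes b)(g):=\bigl\langle(Vb\xi)(g),(Va^*\xi)(g)\bigr\rangle_{\C^r}
\]
defines a linear contraction $\Theta\colon\A\Tensor\A\to\ell^1(\F_2)$. Put $f:=\Theta(m)$. The second identity in (\ref{V}) gives
\[
  \sum_{g\in\F_2}f(g)=\sum_{j=1}^r\langle Vb_j\xi,Va_j^*\xi\rangle
  =\sum_{j=1}^r\langle b_j\xi,a_j^*\xi\rangle=\varphi(\Delta m).
\]
Since $bu_h^*\xi=\rho(h)b\xi$ and $(u_ha)^*\xi=\rho(h)a^*\xi$, the first identity gives $\Theta(u_ha\otimes bu_h^*)=\lambda(h)\Theta(a\otimes b)$. Thus
\[
  \|\lambda(h)f-f\|_1=\|\Theta(u_h\cdot m\cdot u_h^*-m)\|_1
  \le\|u_h\cdot m-m\cdot u_h\|\qquad(h\in\F_2).
\]
Now (\ref{ineq}) follows from Lemma \ref{paradox}.
\end{proof}

\begin{remark}
The operator $T$ depends on $m$, and we have no control over its norm. Replacing it by $V$ makes $\Theta$ a contraction for every $m$, which is why neither $r$ nor $\|m\|$ appears in (\ref{ineq}).
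\end{remark}

\section{An expectation-free characterization of amenable $W^*$-algebras}\label{main}

The equivalence of (i) and (ii) below is \cite[Theorem 6.1]{Run1}; condition (iii) comes at no extra cost.

\begin{theorem}\label{wstar}
The following conditions on a $W^*$-algebra $\A$ are equivalent:
\begin{itemize}
\item[\rm(i)] $\A$ is amenable.
\item[\rm(ii)] $\A$ is subhomogeneous.
\item[\rm(iii)] $\A$ has an approximate diagonal, bounded or not.
\end{itemize}
\end{theorem}

Structure theory enters only through the next lemma.

\begin{lemma}\label{room}
Let $\A$ be a von Neumann algebra that is not subhomogeneous, and let $X_1,X_2,\dots$ be non-empty finite sets. Then $\A$ contains pairwise orthogonal, non-zero projections $p_{n,x}$, for $n\in\N$ and $x\in X_n$, such that $p_{n,x}$ and $p_{n,y}$ are equivalent for all $x,y\in X_n$.
\end{lemma}

\begin{proof}
By (T1) and (T3), at least one of three cases occurs.

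If $\A_c\ne0$, repeated halving by (T2) produces a sequence of orthogonal, non-zero projections in $\A_c$. Split the $n$-th one into $|X_n|$ equivalent pieces, again by (T2).

If $\A_\kappa\ne0$ for some infinite $\kappa$, there are infinitely many orthogonal, equivalent, non-zero projections. Take disjoint subfamilies of sizes $|X_1|,|X_2|,\dots$.

If $\A_\kappa\ne0$ for infinitely many finite $\kappa$, choose distinct such $\kappa_n\ge|X_n|$, and take $|X_n|$ orthogonal, equivalent, non-zero projections from $\A_{\kappa_n}$.
\end{proof}

\begin{proposition}\label{exist}
Every von Neumann algebra $\A$ that is not subhomogeneous has a regular pair.
\end{proposition}

\begin{proof}
As $\F_2$ is residually finite, there are finite groups $G_n$ and homomorphisms $\theta_n\colon\F_2\to G_n$ whose kernels contain no reduced word of length $1,\dots,n$. (Let $G_n$ be the symmetric group of the set $B_n$ of words of length at most $n$. Left multiplications by $s$ and $t$ are partially defined injections of $B_n$; extend them to permutations $\theta_n(s)$ and $\theta_n(t)$. Then $\theta_n(g)$ sends $e$ to $g$ for each $g\in B_n$.)

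Apply Lemma \ref{room} with $X_n=G_n$. For each $n$, let $q_n$ be one of the $p_{n,x}$, and choose $w_{n,x}\in\A$ with $w_{n,x}^*w_{n,x}=q_n$ and $w_{n,x}w_{n,x}^*=p_{n,x}$. Then $w_{n,x}^*w_{l,y}=0$ unless $(n,x)=(l,y)$. With sums taken in the strong operator topology,
\[
  u_g:=\sum_{n=1}^\infty\sum_{x\in G_n}w_{n,\theta_n(g)x}\,w_{n,x}^*
  +\Bigl(1-\sum_{n=1}^\infty\sum_{x\in G_n}p_{n,x}\Bigr)
\]
therefore defines a homomorphism from $\F_2$ to the unitary group of $\A$.

Pick a unit vector $\zeta_n$ in the range of $q_n$, and put $\zeta_{n,x}:=w_{n,x}\zeta_n$. These vectors are orthonormal, and $u_g\zeta_{n,x}=\zeta_{n,\theta_n(g)x}$. Consider the states
\[
  \varphi_n(a):=\frac1{|G_n|}\sum_{x\in G_n}\langle a\zeta_{n,x},\zeta_{n,x}\rangle\qquad(a\in\A).
\]
Since $u_g$ permutes the vectors in this sum, each $\varphi_n$ satisfies Definition \ref{pair}(a). If $g\ne e$ has length at most $n$, then $u_g$ fixes none of these vectors, so $\varphi_n(u_g)=0$. Hence any $w^*$-accumulation point $\varphi$ of $(\varphi_n)_n$ in $\A^*$ is a state satisfying (a) and (b).
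\end{proof}

\begin{proof}[Proof of Theorem \ref{wstar}]
(i) $\Longrightarrow$ (iii): This is contained in Johnson's theorem.

(iii) $\Longrightarrow$ (ii): If $\A$ is not subhomogeneous, then (\ref{ineq}) holds for some regular pair, by Propositions \ref{exist} and \ref{key}. Along an approximate diagonal, the left side of (\ref{ineq}) would tend to $1$ and the right side to $0$.

(ii) $\Longrightarrow$ (i): Write $\A$ as in Definition \ref{subhom}. Consider the subalgebras $\B=\bigoplus_j\M_{n_j}\otimes{\cal C}_j$, where ${\cal C}_j$ is a finite-dimensional, unital $^*$-subalgebra of ${\cal C}(\Omega_j)$. They are directed by inclusion, and their union is dense by the spectral theorem. Let $m_\B:=\int v\otimes v^*\,dv$, with respect to normalized Haar measure on the unitary group of $\B$. Then $\|m_\B\|\le1$ and $\Delta m_\B=1$. By invariance of the measure, $b\cdot m_\B=m_\B\cdot b$ for all unitary $b\in\B$, and hence for all $b\in\B$. So $(m_\B)_\B$ is a bounded approximate diagonal.
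\end{proof}

A Banach algebra is \emph{approximately amenable} if each bounded derivation from it into a Banach bimodule is a pointwise norm limit of inner derivations; by \cite[Theorem 2.1]{GLZ}, it makes no difference if only dual bimodules are allowed. Zhang (\cite{Zha}) proves the following for algebras of type I and records the general case as open:

\begin{corollary}
Every approximately amenable $W^*$-algebra is amenable.
\end{corollary}

\begin{proof}
The derivation $a\mapsto a\otimes1-1\otimes a$ takes its values in the Banach bimodule $\ker\Delta$. Choose a net $(n_\alpha)_\alpha$ in $\ker\Delta$ whose inner derivations converge to it pointwise. Then $(1\otimes1-n_\alpha)_\alpha$ is an approximate diagonal, and Theorem \ref{wstar} applies.
\end{proof}

\begin{remark}
The preprint \cite{DN} derives the non-amenability of ${\cal B}(\ell^2)$ very quickly from the following assertion (\cite[Corollary 2.6]{DN}): if $\A$ is Arens regular and $\A^{**}$ is amenable, then so is each closed subalgebra $\B$ of $\A^{**}$ containing $\A$ as an ideal. As stated, this fails for $\A=\M_2\otimes c_0$ and $\B=\A+\C(e_{12}\otimes1)$. Indeed, $\A^{**}=\M_2\otimes\ell^\infty$ is amenable, whereas the quotient $\B/\A$ is one-dimensional with zero product. For this reason we have not listed that derivation among the proofs in the introduction. The same preprint announces a further argument for the single algebra ${\cal B}(\ell^2)$, which we have not examined.
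\end{remark}

\begin{thebibliography}{Run2}

\bibitem[Bun]{Bun} J.\ W.\ Bunce, Finite operators and amenable $C^*$-algebras. \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{56} (1976), 145--151.

\bibitem[BP]{BP} J.\ W.\ Bunce and W.\ L.\ Paschke, Quasi-expectations and amenable von Neumann algebras. \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{71} (1978), 232--236.

\bibitem[CGZ]{CGZ} Y.\ Choi, F.\ Ghahramani, and Y.\ Zhang, Approximate and pseudo-amenability of various classes of Banach algebras. \textit{J.\ Funct.\ Anal.} \textbf{256} (2009), 3158--3191.

\bibitem[Con]{Con} A.\ Connes, On the cohomology of operator algebras. \textit{J.\ Funct.\ Anal.} \textbf{28} (1978), 248--253.

\bibitem[DN]{DN} M.\ Daws and M.\ Neufang, (Non-)amenability of ${\cal B}(E)$ and Banach space geometry. Preprint, arXiv:2301.03562.

\bibitem[GLZ]{GLZ} F.\ Ghahramani, R.\ J.\ Loy, and Y.\ Zhang, Generalized notions of amenability, II. \textit{J.\ Funct.\ Anal.} \textbf{254} (2008), 1776--1810.

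\bibitem[Joh1]{Joh1} B.\ E.\ Johnson, Cohomology in Banach algebras. \textit{Mem.\ Amer.\ Math.\ Soc.} \textbf{127} (1972).

\bibitem[Joh2]{Joh2} B.\ E.\ Johnson, Approximate diagonals and cohomology of certain annihilator Banach algebras. \textit{Amer.\ J.\ Math.} \textbf{94} (1972), 685--698.

\bibitem[KR]{KR} R.\ V.\ Kadison and J.\ R.\ Ringrose, \textit{Fundamentals of the Theory of Operator Algebras}, II. Academic Press, 1986.

\bibitem[Oza]{Oza} N.\ Ozawa, A note on non-amenability of ${\cal B}(\ell_p)$ for $p=1,2$. \textit{Internat.\ J.\ Math.} \textbf{15} (2004), 557--565.

\bibitem[Run1]{Run1} V.\ Runde, Amenability for dual Banach algebras. \textit{Studia Math.} \textbf{148} (2001), 47--66.

\bibitem[Run2]{Run2} V.\ Runde, \textit{Amenable Banach Algebras: A Panorama}. Springer, 2020.

\bibitem[Tak]{Tak} M.\ Takesaki, \textit{Theory of Operator Algebras}, I. Springer, 1979.

\bibitem[Was]{Was} S.\ Wassermann, On tensor products of certain group $C^*$-algebras. \textit{J.\ Funct.\ Anal.} \textbf{23} (1976), 239--254.

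\bibitem[Zha]{Zha} Y.\ Zhang, A note on approximate amenability of type I von Neumann algebras. Preprint, arXiv:2504.07355.

\end{thebibliography}

\end{document}
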